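\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Sharp well-posedness for the KPBII equation]
{A short proof of sharp well-posedness for the Kadomtsev-Petviashvili-Burgers (KPBII) equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kojok's theorem that the KPBII equation is globally well-posed in $H^{s_1,s_2}(\R^2)$ for $s_1>-\frac12$ and $s_2\ge0$. It uses no Strichartz estimate, no dyadic decomposition and no division of the frequency interactions into regions. We also reprove that the flow map is not $C^2$ below this range.
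\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the Kadomtsev-Petviashvili-Burgers equation (KPBII),
\begin{equation}\label{KPB}
\left\{\begin{array}{l}
(u_t+u_{xxx}-u_{xx}+uu_x)_x+u_{yy}=0,\\
u(0,x,y)=\phi(x,y),
\end{array}\right.
\end{equation}
where $u$ is real-valued and $(x,y)\in\R^2$. It describes long waves that travel mainly along the $x$ axis and are damped in that direction. Without the term $-u_{xx}$ it is the KPII equation, whose scaling leaves $\dot H^{-1/2,0}$ invariant.

Bourgain \cite{Bo} solved KPII in $L^2$. Local well-posedness in $H^{s_1,s_2}$, $s_2\ge0$, was obtained for $s_1>-\frac13$ by Takaoka-Tzvetkov \cite{TT} and Isaza-Mej\'{\i}a \cite{IM}, and for $s_1>-\frac12$ by Hadac \cite{Ha}. Hadac-Herr-Koch \cite{HHK} reached the critical space. For \eqref{KPB}, Molinet-Ribaud \cite{MR1} proved global well-posedness in $L^2$. Kojok \cite{Ko} extended this to $s_1>-\frac12$, $s_2\ge 0$, using the dispersive-dissipative Bourgain spaces of \cite{MR2}, and showed that the flow map is not $C^2$ for $s_1<-\frac12$, $s_2=0$.

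The proof in \cite{Ko} derives three trilinear estimates from Strichartz inequalities and applies them in nine frequency regions. It also needs a long study of the Duhamel operator, and two fixed point arguments. Darwich \cite{Da} obtained the same range for the companion equation KPBI, using dyadic Besov-type spaces and interpolating between a trilinear estimate and Strichartz inequalities. The proof in \cite{Ha} for KPII uses sums of weighted Bourgain spaces and splits the nonlinearity into seven pieces.

We prove Kojok's theorems by a shorter route, with three simplifications.
\begin{enumerate}
\item The bilinear estimate follows from a single $L^2$ product estimate, proved by the Cauchy-Schwarz inequality and three one-dimensional integrals. Symmetrizing it produces a weight with two simple lower bounds, one from the resonance and one from the dissipation. Their geometric mean controls all interactions at once.
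\item The bilinear estimate holds with the same exponent $b<\frac12$ on all three functions. We can therefore cut off the semigroup sharply in time. The Duhamel operator becomes a Fourier multiplier, and its estimates are read off from the symbol.
\item A submultiplicative weight with a small parameter gives, in one contraction, a lifespan that depends only on the weakest norm of the datum.
\end{enumerate}
Apart from textbook facts, we quote only the boundedness of sharp cutoffs on $H^b(\R)$ for $0\le b<\frac12$.

Several ingredients come from earlier work. The spaces are those of \cite{MR2,Ko}, and the resonance identity is from \cite{Bo}. The Cauchy-Schwarz method is that of Kenig-Ponce-Vega \cite{KPV}, and the reduction by complex conjugation is standard (see \cite{Tao}). Our product estimate is a variant, with $b<\frac12$, of the refined bilinear Strichartz estimate stated in \cite[Theorem 3.3]{Ha} and used implicitly in \cite{TT,IM}. Taking $b<\frac12$ in order to allow sharp cutoffs is familiar from boundary value problems \cite{CK}. Globalization by smoothing and $L^2$ decay follows \cite{MR2,Ko}, and testing the second Picard iterate follows \cite{MST,Ko}.

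Section \ref{Not} fixes the notation and states the theorems. Section \ref{Lin} contains the linear estimates, Section \ref{Prod} the product estimate, and Section \ref{Bil} the bilinear estimate. Well-posedness is proved in Section \ref{Pf} and its sharpness in Section \ref{Ill}.

\section{Notations and main results}\label{Not}

We write $A\lesssim B$ for $A\le CB$, $A\sim B$ for $A\lesssim B\lesssim A$, and $\jb{z}=(1+|z|^2)^{1/2}$. The variable dual to $(t,x,y)$ is $\zeta=(\tau,\nu)$, with $\nu=(\xi,\eta)$. The Fourier transform in $(x,y)$ is denoted by $\F$, and a hat denotes the transform in all variables. The indicator function of $[0,T]$ is $\chi_T$. For $\xi\neq0$ set
\[
P(\nu)=\xi^3-\frac{\eta^2}{\xi},\qquad \sigma=\tau-P(\nu),\qquad
m=\jb{i\sigma+\xi^2}\sim 1+|\sigma|+\xi^2 .
\]
We write $\sigma_j$, $m_j$ for the values at a point $\zeta_j$. Note that $\sigma$ is odd in $\zeta$ and $m$ is even. The KPII group $U(t)$ and the KPBII semigroup $W(t)$ are the Fourier multipliers with symbols $e^{itP}$ and $e^{t(iP-\xi^2)}$.

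The spaces $H^{s_1,s_2}$ and $X^{b,s_1,s_2}$ are defined by the norms
\[
\|\phi\|_{H^{s_1,s_2}}=\|\jb\xi^{s_1}\jb\eta^{s_2}\hat\phi\|_{L^2(\R^2)},\qquad
\|u\|_{X^{b,s_1,s_2}}=\|m^b\jb\xi^{s_1}\jb\eta^{s_2}\hat u\|_{L^2(\R^3)},
\]
and $H^{\infty,s_2}=\bigcap_{s_1}H^{s_1,s_2}$. For $b\ge0$ we have
\begin{equation}\label{equiv}
\|u\|_{X^{b,s_1,s_2}}\sim\|U(-t)u\|_{H^b_tH^{s_1,s_2}}+\|u\|_{L^2_tH^{s_1+2b,s_2}} .
\end{equation}
Let $X_T^{b,s_1,s_2}$ be the space of restrictions to $[0,T]$, with the quotient norm, and put
\[
Y_T=C([0,T];H^{s_1,s_2})\cap X_T^{1/2,s_1,s_2}.
\]
As in \cite{Ko}, a solution of \eqref{KPB} means a solution of
\begin{equation}\label{Duh}
u(t)=W(t)\phi-\frac12\int_0^tW(t-t')\partial_x(u^2(t'))\,dt'.
\end{equation}
By \eqref{equiv}, all the solutions considered below belong to $L^2([0,T]\times\R^2)$. Hence, after applying $\F$, the integral converges absolutely for each fixed $\nu$ with $\xi\ne0$. Data and solutions are real-valued, but functions may be complex-valued in Sections \ref{Lin}--\ref{Bil}.

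\begin{theorem}\label{Th1}
Let $s_1>-\frac12$, $s_2\ge0$ and $\phi\in H^{s_1,s_2}$. For every $T>0$, the problem \eqref{KPB} has exactly one solution $u\in Y_T$. The map $\phi\mapsto u$ is real-analytic from $H^{s_1,s_2}$ to $Y_T$, and
\[
u\in C([0,\infty);H^{s_1,s_2})\cap C((0,\infty);H^{\infty,s_2}).
\]
\end{theorem}

\begin{rem}
In \cite[Theorem 2.1]{Ko} the statements about $Y_T$ are made for a time $T=T(\|\phi\|_{H^{s,0}})$, where $-\frac12<s\le\min(0,s_1)$. They are contained in Theorem \ref{Th1}, since $T$ is arbitrary. The time given by our contraction argument also depends only on $s$ and $\|\phi\|_{H^{s,0}}$.
\end{rem}

\begin{theorem}\label{Th2}
Let $r<-\frac12$ and $T>0$. No map from a neighbourhood of $0$ in $H^{r,0}$ to $C([0,T];H^{r,0})$ that agrees on $L^2$ data with the flow of Theorem \ref{Th1} is $C^2$ at the origin. In particular, \eqref{KPB} cannot be uniquely solvable in $C([0,T];H^{r,0})$ for all small data with a flow map that is $C^2$ at the origin.
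\end{theorem}

From now on we fix $s\in(-\frac12,0]$ and set
\begin{equation}\label{param}
\delta=\frac{1+2s}{64}\in\Big(0,\frac1{64}\Big],\qquad b=\frac12-\delta .
\end{equation}
Constants may depend on $s$. Since $s+2b>0$, we have $X^{b,s,0}\subset L^2(\R^3)$.

\section{Linear estimates in $X^{b,s_1,s_2}$}\label{Lin}

On $[0,T]$, equation \eqref{Duh} involves $W(t)$ only for $0\le t\le T$. We therefore define
\[
L_Tf(t)=\int_0^TW(t')f(t-t')\,dt',\qquad t\in\R .
\]
If $f$ vanishes for $t<0$, then so does $L_Tf$, and $L_Tf(t)=\int_0^tW(t-t')f(t')\,dt'$ for $0\le t\le T$. For each $\nu$, the operator $L_T$ is a convolution in time. Thus $\widehat{L_Tf}=K_T\hat f$, where
\[
K_T(\zeta)=\int_0^Te^{-t(i\sigma+\xi^2)}\,dt=\frac{1-e^{-T(i\sigma+\xi^2)}}{i\sigma+\xi^2}.
\]

\begin{proposition}\label{PrLin}
Let $s_1,s_2\in\R$ and $T>0$. Write $H=H^{s_1,s_2}$ and $X^\beta=X^{\beta,s_1,s_2}$.
\begin{enumerate}
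\item[(a)] If $T\le1$, then $\|\chi_TW(t)\phi\|_{X^b}\lesssim\|\phi\|_H$ and $\|L_Tf\|_{X^b}\le3T^{2\delta}\|f\|_{X^{-b}}$.
\item[(b)] We have $\|L_Tf\|_{X^{1-b}}\le(2+T)\|f\|_{X^{-b}}$. The space $X^{1-b}$ embeds in $X^{1/2}$ and in the bounded continuous functions from $\R$ to $H^{s_1+2\delta,s_2}$.
\item[(c)] We have $\|W(t)\phi\|_{Y_T}\le C_T\|\phi\|_H$.
\item[(d)] Multiplication by the indicator function of a time interval is bounded on $X^b$, uniformly in the interval.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $|K_T|\le T$ and $|i\sigma+\xi^2|\,|K_T|\le2$. Hence $|K_T|\le(2+T)/m$, and for $T\le1$ also $|K_T|\le T^{2\delta}(3/m)^{2b}$. This gives both bounds on $L_T$. Next,
\begin{equation}\label{mint}
\int_\R m^{2b-2}\,d\tau=\int_\R m^{-1-2\delta}\,d\tau\sim\jb\xi^{-4\delta}.
\end{equation}
Since $\chi_TW(t)\phi$ has Fourier transform $K_T\hat\phi$, this proves the rest of (a). By Cauchy-Schwarz, \eqref{mint} also gives $\|\hat u\|_{L^1_\tau}\lesssim\jb\xi^{-2\delta}\|m^{1-b}\hat u\|_{L^2_\tau}$. Fourier inversion in $\tau$ and dominated convergence then complete the proof of (b).

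For (c), continuity in $H$ is clear. Put $a=1+\xi^2$ and define $z$ by $\F z(t)=e^{itP-a|t|}\hat\phi$. Then $\hat z=2a(a^2+\sigma^2)^{-1}\hat\phi$ and $m\sim a+|\sigma|$, so the substitution $\sigma=a\sigma'$ gives $\|z\|_{X^{1/2}}\lesssim\|\phi\|_H$. Take $\psi\in C_0^\infty(\R)$ equal to $e^t$ on $[0,T]$. Then $\psi z$ extends $W(t)\phi$, and multiplication by $\psi$ is bounded on $X^{1/2}$ by \eqref{equiv}.

Finally, multiplication by the indicator function of a half-line is bounded on $H^b(\R)$ when $0\le b<\frac12$ (see \cite{St}). By translation invariance and \eqref{equiv}, this gives (d).
\end{proof}

\section{A product estimate for the KP equation}\label{Prod}

For $\zeta=\zeta_1+\zeta_2$, a direct computation gives the resonance identity
\begin{equation}\label{res}
\sigma_1+\sigma_2-\sigma=3\xi\xi_1\xi_2+\frac{(\xi\eta_1-\xi_1\eta)^2}{\xi\xi_1\xi_2}.
\end{equation}
We also need three elementary integrals. For real $A\ne0$ and $\frac12<p<1$, scaling gives
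\begin{equation}\label{int12}
\int_\R\frac{dz}{|z|^p|A-z|^p}\lesssim|A|^{1-2p},\qquad
\int_\R\frac{dz}{|A+z^2|^p}\lesssim|A|^{\frac12-p}.
\end{equation}
For $0\le p<\frac12$, the inequality $|A-z^2|\ge\big(|z|-\max(A,0)^{1/2}\big)^2$ gives
\begin{equation}\label{int3}
\sup_{A\in\R}\int_{-1}^1\frac{dz}{|A-z^2|^p}<\infty .
\end{equation}

\begin{lemma}\label{LemProd}
We have $\|uv\|_{L^2(\R^3)}\lesssim\|u\|_{X^{b,\frac14,0}}\,\|v\|_{X^{b,-\frac14+6\delta,0}}$.
\end{lemma}

\begin{proof}
Split each factor according to the sign of $\xi$. Conjugating a factor reverses that sign, and changes neither its norm nor $|uv|$. So we may assume that $\hat u$ and $\hat v$ are supported in $\{\xi>0\}$.

Apply Cauchy-Schwarz to the convolution $\hat u*\hat v$ and use $m_j\ge|\sigma_j|$. It then suffices to bound
\[
J=\int_0^\xi\frac{\jb{\xi_2}^{\frac12-12\delta}}{\jb{\xi_1}^{\frac12}}
\bigg(\iint\frac{d\tau_1\,d\eta_1}{|\sigma_1|^{1-2\delta}|\sigma_2|^{1-2\delta}}\bigg)d\xi_1,
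\qquad \zeta_2=\zeta-\zeta_1,
\]
uniformly over all $\zeta$ with $\xi>0$. By \eqref{res},
\[
\sigma_1+\sigma_2=A+z^2,\qquad\text{where}\quad A=\sigma+3\xi\xi_1\xi_2,\quad
z=\frac{\xi\eta_1-\xi_1\eta}{(\xi\xi_1\xi_2)^{1/2}} .
\]
Here $d\eta_1=(\xi_1\xi_2/\xi)^{1/2}dz\le\xi_1^{1/2}dz$. Using the two bounds \eqref{int12} in turn,
\[
\iint\frac{d\tau_1\,d\eta_1}{|\sigma_1|^{1-2\delta}|\sigma_2|^{1-2\delta}}
\lesssim\xi_1^{1/2}\int_\R\frac{dz}{|A+z^2|^{1-4\delta}}
\lesssim\xi_1^{1/2}|A|^{-\frac12+4\delta}.
\]
Since $\xi_1/\jb{\xi_1}\le\xi/\jb\xi$ and $\jb{\xi_2}\le\jb\xi$, we have
\[
\jb{\xi_2}^{\frac12-12\delta}\jb{\xi_1}^{-\frac12}\xi_1^{\frac12}\le\xi^{\frac12}\jb\xi^{-12\delta}\le\xi^{\frac12-12\delta}.
\]
Finally substitute $\xi_1=\frac12\xi(1+\rho)$. Then $A=\frac34\xi^3(c-\rho^2)$ with $c$ depending only on $\zeta$. All powers of $\xi$ cancel, and \eqref{int3} yields
\[
J\lesssim\xi^{\frac12-12\delta}\int_0^\xi|A|^{-\frac12+4\delta}\,d\xi_1
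\sim\int_{-1}^1|c-\rho^2|^{-\frac12+4\delta}\,d\rho\lesssim1 .\qedhere
\]
\end{proof}

\section{Bilinear estimates}\label{Bil}

\begin{proposition}\label{PrBil}
Let $\omega(\nu)\ge1$ be a weight with $\omega(\nu_1+\nu_2)\le\omega(\nu_1)\omega(\nu_2)$. Then
\[
\|\omega(D)\partial_x(uv)\|_{X^{-b,s,0}}\le C\|\omega(D)u\|_{X^{b,s,0}}\|\omega(D)v\|_{X^{b,s,0}},
\]
where $C$ depends only on $s$.
\end{proposition}

\begin{proof}
Let $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with the permutation-invariant measure $d\zeta_1d\zeta_2$. Put $N_j=\jb{\xi_j}$, $N=\max_jN_j$ and $n=\min_jN_j$. On $\Gamma$ the two largest $N_j$ are comparable, so $N_1N_2N_3\sim N^2n$. Since $1+2s>0$,
\[
\frac{|\xi_3|N_3^s}{N_1^sN_2^s}\le N_3^{1+2s}(N_1N_2N_3)^{-s}\lesssim Nn^{-s}.
\]
By duality and the submultiplicativity of $\omega$, it is thus enough to prove
\begin{equation}\label{tri}
\int_\Gamma M\prod_{l=1}^3\frac{f_l(\zeta_l)}{m_l^b}\lesssim\prod_{l=1}^3\|f_l\|_{L^2}
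\qquad\text{for all }f_l\ge0,
\end{equation}
with $M=Nn^{-s}$.

Let $(i,j,k)$ be a permutation of $(1,2,3)$. Apply Cauchy-Schwarz in $\zeta_k$, and then Lemma \ref{LemProd} to the other two factors. This shows that \eqref{tri} holds with $M=N_i^{-1/4}N_j^{1/4-6\delta}m_k^b$. Hence it holds with $M$ equal to the sum
\[
w=\sum_{(i,j,k)}N_i^{-\frac14}N_j^{\frac14-6\delta}m_k^b
\]
over the six permutations. It remains to check that $w\gtrsim Nn^{-s}$ on $\Gamma$.

The two terms on the right of \eqref{res} have the same sign, so $|\sigma_1+\sigma_2+\sigma_3|\ge3|\xi_1\xi_2\xi_3|$ on $\Gamma$. Together with $m_k\gtrsim N_k^2$, this gives
\[
\max_km_k\gtrsim N^2+|\xi_1\xi_2\xi_3|\gtrsim N^2n .
\]
(For the last step, either $n\le\sqrt2$, or $|\xi_l|\sim N_l$ for all $l$.) Choose $k$ with $m_k$ maximal, and $j\ne k$ with $N_j\sim N$. The corresponding term of $w$ shows that
\begin{equation}\label{w1}
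w\gtrsim N^{-6\delta}(N^2n)^b=N^{1-8\delta}n^b .
\end{equation}
Now choose instead $i$ with $N_i=n$. Then $N_j\sim N_k\sim N$ and $m_k\gtrsim N^2$, so
\begin{equation}\label{w2}
w\gtrsim n^{-\frac14}N^{\frac14-6\delta}N^{2b}=N^{1-8\delta}(N/n)^{\frac14}.
\end{equation}
Both bounds hold everywhere on $\Gamma$. Multiplying \eqref{w1} to the power $1-32\delta$ by \eqref{w2} to the power $32\delta$, we get
\[
w\gtrsim N\,n^{b(1-32\delta)-8\delta}\ge N\,n^{\frac12-25\delta}\ge Nn^{-s},
\]
because $n\ge1$ and $-s=\frac12-32\delta$.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{Pf}

Choose $s\le s_1$ in \eqref{param}. With $s$ kept fixed, the arguments below apply at every \emph{level} $(s_1,s_2)$ with $s_1\ge s$ and $s_2\ge0$. Write
\[
H=H^{s_1,s_2},\qquad X=X^{b,s_1,s_2},\qquad B_T(u,v)=-\tfrac12L_T\partial_x(uv).
\]
For $\epsilon>0$, the weight
\[
\omega_\epsilon(\nu)=(1+\epsilon|\xi|)^{s_1-s}(1+\epsilon|\eta|)^{s_2}
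\]
is submultiplicative, and $\|u\|_\epsilon=\|\omega_\epsilon(D)u\|_{X^{b,s,0}}$ is an equivalent norm on $X$. By Propositions \ref{PrLin}(a) and \ref{PrBil}, there is $C_0$, depending only on $s$, such that for $T\le1$
\begin{equation}\label{contr}
\begin{aligned}
\|\chi_TW(t)\phi\|_\epsilon&\le C_0\|\omega_\epsilon(D)\phi\|_{H^{s,0}},\\
\|B_T(u,v)\|_\epsilon&\le C_0T^{2\delta}\|u\|_\epsilon\|v\|_\epsilon .
\end{aligned}
\end{equation}
By Proposition \ref{PrLin}(b), for every $T>0$ the map $B_T$ is also bounded from $X\times X$ to $Y_T$ and to $C([0,T];H^{s_1+2\delta,s_2})$.

Call a solution $u\in C([0,T];H)$ of \eqref{Duh} \emph{admissible} if $\chi_Tu\in X$. By Proposition \ref{PrLin}(d), solutions in $Y_T$ are admissible, and admissibility is preserved under restriction and concatenation of time intervals. Conversely, an admissible solution satisfies
\begin{equation}\label{rep}
u=W(t)\phi+B_T(\chi_Tu,\chi_Tu)\qquad\text{on }[0,T].
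\end{equation}
By Proposition \ref{PrLin}(c) and the smoothing of $W(t)$ in $x$, it follows that
\begin{equation}\label{gain}
u\in Y_T\cap C((0,T];H^{s_1+2\delta,s_2}).
\end{equation}
So the admissible solutions are exactly the solutions in $Y_T$.

\subsection{Existence}\label{Ex}
Let $\phi\in H$ and $R>\|\phi\|_{H^{s,0}}$. By dominated convergence, $\|\omega_\epsilon(D)\phi\|_{H^{s,0}}<R$ for some $\epsilon>0$. Let
\[
T\le T(R):=\min\big(1,(8C_0^2R)^{-1/(2\delta)}\big).
\]
On the closed subspace of real functions in $X$ that vanish for $t<0$, consider
\[
\Phi(u)=\chi_TW(t)\phi+B_T(u,u).
\]
By \eqref{contr}, $\Phi$ maps the ball $\|u\|_\epsilon\le2C_0R$ into itself, and its derivative has norm at most $\frac12$ there. Its fixed point, restricted to $[0,T]$, is an admissible solution. Note that $T(R)$ does not depend on the level.

Moreover, $\Phi$ is a continuous polynomial in $(\phi,u)$. By the analytic implicit function theorem and \eqref{rep}, both $\chi_Tu\in X$ and $u\in Y_T$ depend analytically on the datum near $\phi$.

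\subsection{Uniqueness}
It suffices to work at level $(s,0)$. Let $u,v$ be admissible solutions on $[0,T]$ with the same datum. For $0<\theta\le\min(1,T)$,
\[
\chi_\theta(u-v)=\chi_\theta B_\theta\big(\chi_\theta(u-v),\chi_T(u+v)\big).
\]
By \eqref{contr} and Proposition \ref{PrLin}(d),
\[
\|\chi_\theta(u-v)\|_X\lesssim\theta^{2\delta}\|\chi_T(u+v)\|_X\|\chi_\theta(u-v)\|_X .
\]
Hence $u=v$ on $[0,\theta]$ for small $\theta$. The same argument applies from any time in $[0,T)$ at which $u$ and $v$ agree. By continuity, $u=v$ on $[0,T]$.

\subsection{Global existence}
Let $[0,T^*)$ be the maximal interval of existence of the admissible solution $u$ with datum $\phi\in H$.

\emph{Smoothing.} Suppose that $u\in C((0,T^*);H^{r,s_2})$ for some $r\ge s_1$. Given $t_0\in(0,T^*)$ and $R>\|u(t_0)\|_{H^{s,0}}$, solve from $u(t_0)$ at level $(r,s_2)$. By uniqueness and \eqref{gain}, $u$ is continuous in $H^{r+2\delta,s_2}$ on $(t_0,t_0+T(R))\cap(0,T^*)$. These intervals cover $(0,T^*)$, since $R$ can be chosen locally uniformly in $t_0$. By induction,
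\[
u\in C((0,T^*);H^{\infty,s_2}).
\]

\emph{The $L^2$ bound.} Let $v$ be the solution on $[0,T(R)]$ with datum $v_0\in L^2$, where $\|v_0\|_{L^2}<R$. Assume first that $v_0\in H^{2,1}$. Then $v$ is continuous in $H^{2,1}\subset L^\infty$ on the whole interval. Hence $U(-t)v$ is $C^1$ in $L^2$, with derivative $U(-t)(v_{xx}-vv_x)$, and
\[
\frac{d}{dt}\|v\|_{L^2}^2=2\int_{\R^2}v\,(v_{xx}-vv_x)=-2\|v_x\|_{L^2}^2\le0 .
\]
By density and continuous dependence at level $(0,0)$, the bound $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}$ on $[0,T(R)]$ extends to all such $v_0\in L^2$.

Now fix $t_0\in(0,T^*)$. By smoothing, $u(t_0)\in L^2$, so we can pick $R>\|u(t_0)\|_{L^2}$. The $L^2$ bound allows us to continue $u$ from $t_0$, at level $(s_1,s_2)$, by steps of the fixed length $T(R)$. Therefore $T^*=\infty$.

\emph{Analyticity for any $T$.} Take $R>\sup_{[0,T]}\|u(t)\|_{H^{s,0}}$ and divide $[0,T]$ into finitely many intervals $I_j$ of length at most $T(R)$. Composing the local solution maps of Section \ref{Ex}, we see that each $\mathbf 1_{I_j}u\in X$ depends analytically on the datum near $\phi$. So does their sum $\chi_Tu$, and by \eqref{rep} so does $u\in Y_T$. This proves Theorem \ref{Th1}.\qed

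\section{Ill-posedness for the KPBII equation}\label{Ill}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\phi\in L^2$. By analyticity and \eqref{rep}, the solution with datum $\lambda\phi$ equals $\lambda W(t)\phi-\frac12\lambda^2Q+O(\lambda^3)$ in $C([0,T];L^2)$ as $\lambda\to0$, where
\[
Q(t)=\int_0^tW(t-t')\partial_x\big(W(t')\phi\big)^2dt' .
\]
If a map as in the statement existed, its second derivative at $0$ in the direction $\phi$ would be $-Q$. We would then have
\begin{equation}\label{C2}
\sup_{0\le t\le T}\|Q(t)\|_{H^{r,0}}\lesssim\|\phi\|_{H^{r,0}}^2\qquad\text{for all }\phi\in L^2 .
\end{equation}

For large $N$ let
\[
D=[N,2N]\times[-N^2,N^2],\qquad E=[\tfrac52N,\tfrac72N]\times[-N^2,N^2],
\]
and let $\hat\phi$ be the indicator function of $D\cup(-D)$. Then $\phi$ is real and $\|\phi\|_{H^{r,0}}^2\sim N^{2r+3}$. Put $p(\nu)=iP(\nu)-\xi^2$. For $\nu\in E$, only pairs of frequencies in $D$ contribute to $\F Q$, so
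\[
|\F Q(t,\nu)|\sim N\bigg|\int_0^t\!\int_{D\cap(\nu-D)}e^{(t-t')p(\nu)+t'p(\nu_1)+t'p(\nu-\nu_1)}\,d\nu_1\,dt'\bigg| .
\]
The set $D\cap(\nu-D)$ has measure at least $N^3/2$, and $|p|\lesssim N^3$ on $D\cup E$. Take $t=\kappa N^{-3}$ with $\kappa>0$ small and independent of $N$. The integrand then has real part at least $\frac12$, so $|\F Q(t,\nu)|\gtrsim N$ on $E$. Thus $\|Q(t)\|_{H^{r,0}}\gtrsim N^{r+5/2}$. Now \eqref{C2} gives $N^{r+5/2}\lesssim N^{2r+3}$ for all large $N$, which is false when $r<-\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{On the Cauchy problem for the Kadomtsev-Petviashvili equation}, Geom. Funct. Anal. 3 (1993), 315--341.

\bibitem{CK} J. Colliander and C. Kenig, \emph{The generalized Korteweg-de Vries equation on the half line}, Comm. Partial Differential Equations 27 (2002), 2187--2266.

\bibitem{Da} M. Darwich, \emph{On the well-posedness for Kadomtsev-Petviashvili-Burgers I equation}, J. Differential Equations 253 (2012); arXiv:1111.1518.

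\bibitem{Ha} M. Hadac, \emph{Well-posedness for the Kadomtsev-Petviashvili II equation and generalisations}, Trans. Amer. Math. Soc. 360 (2008), 6555--6572; arXiv:math/0611197.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{IM} P. Isaza and J. Mej\'{\i}a, \emph{Local and global Cauchy problems for the Kadomtsev-Petviashvili (KP-II) equation in Sobolev spaces of negative indices}, Comm. Partial Differential Equations 26 (2001), 1027--1054.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{Ko} B. Kojok, \emph{Sharp well-posedness for Kadomtsev-Petviashvili-Burgers (KPBII) equation in $\R^2$}, J. Differential Equations 242 (2007); arXiv:math/0605547.

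\bibitem{MR1} L. Molinet and F. Ribaud, \emph{The global Cauchy problem in Bourgain's-type spaces for a dispersive dissipative semilinear equation}, SIAM J. Math. Anal. 33 (2002), 1269--1296.

\bibitem{MR2} L. Molinet and F. Ribaud, \emph{On the low regularity of the Korteweg-de Vries-Burgers equation}, Int. Math. Res. Not. 2002, no. 37, 1979--2005.

\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov, \emph{Well-posedness and ill-posedness results for the Kadomtsev-Petviashvili-I equation}, Duke Math. J. 115 (2002), 353--384.

\bibitem{St} R. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967), 1031--1060.

\bibitem{TT} H. Takaoka and N. Tzvetkov, \emph{On the local regularity of the Kadomtsev-Petviashvili-II equation}, Int. Math. Res. Not. 2001, no. 2, 77--114.

\bibitem{Tao} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. 123 (2001), 839--908.

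\end{thebibliography}

\end{document}
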